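\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[a4paper]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Rn}{{\mathbb R^n}}
\newcommand{\Zn}{{\mathbb Z^n}}
\newcommand{\Tn}{{\mathbb T^n}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\Sc}{\mathcal S}
\newcommand{\jp}[1]{\langle #1\rangle}

\begin{document}

\title[Sharp calculus and parametrices on $\mathbb Z^n$]{Sharp symbolic calculus and parametrices for pseudo-differential operators on $\mathbb Z^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Botchway, Kibiti and Ruzhansky developed a calculus for the classes $S^\mu_{\rho,\delta}(\Zn\times\Tn)$ with $0\le\delta<\rho\le1$. We treat all $0\le\rho\le1$ and $\delta\ge0$, and give necessary and sufficient conditions for a class to contain the products of two given classes, or the adjoints of a given class. For $\rho\le\delta<1$ we show that $\frac n2(\delta-\rho)$ is the exact threshold for the drop in order of perturbations that preserve the existence of a parametrix. At the threshold, a parametrix of the same class exists if and only if the operator is Fredholm. For $0<\rho=\delta<1$ ellipticity is neither necessary nor sufficient for a parametrix, and we prove that the correct condition is the invertibility on $L^2(\Rn)$ of a family of rescaled limit operators.
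\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Our purpose is to determine what becomes of the calculus of pseudo-difference operators on $\Zn$ when the usual condition $\delta<\rho$ on the symbols is removed.

To see how this question arises, let $0<\rho<1$, let $V$ be a smooth, real, periodic and non-constant function, write $\jp k=(1+|k|^2)^{1/2}$, and look at the equation
\begin{equation}\label{EQ:ex}
\jp k^{2\rho}\big(2f(k)-f(k+1)-f(k-1)\big)+\big(V(\jp k^{1-\rho})-E\big)f(k)=g(k),\quad k\in\mathbb Z.
\end{equation}
After a natural normalisation its symbol has type $(\rho,\rho)$, and it is not elliptic for any $E\ge\min V$. Suppose, however, that $E$ lies outside the spectrum of the Hill operator $-\partial_y^2+V((1-\rho)y)$ on $L^2(\R)$. Then \eqref{EQ:ex} is solvable in $\ell^2$ for every $g\in\ell^2$ satisfying finitely many linear conditions, see Example (2) in Section \ref{SEC:ex}.

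Let $e(t)=e^{2\pi it}$ and $\widehat f(x)=\sum_ke(-k\cdot x)f(k)$ for $x\in\Tn=\Rn/\Zn$. The operators in question are
\[
\Op(\sigma)f(k)=\int_\Tn e(k\cdot x)\sigma(k,x)\widehat f(x)\,dx .
\]
Let $v_1,\dots,v_n$ be the unit vectors, $\Delta_jf(k)=f(k+v_j)-f(k)$ and $D_j=\frac1{2\pi i}\partial_{x_j}$. We call $(\rho,\delta)\in[0,1]\times[0,\infty)$ a \emph{type}. The Fr\'echet space $S^\mu_{\rho,\delta}$ is defined by the inequalities
\[
|\Delta^\alpha D^\beta\sigma(k,x)|\le C_{\alpha\beta}\jp k^{\mu-\rho|\alpha|+\delta|\beta|},\qquad \alpha,\beta\in\mathbb N_0^n .
\]
A symbol is \emph{elliptic} if $|\sigma(k,x)|\ge c\jp k^\mu$ for large $|k|$. We write $A\equiv B$ if $A-B$ is \emph{smoothing}, that is, has a rapidly decreasing matrix. We call $B$ a \emph{parametrix} of $A$ if $AB\equiv I\equiv BA$.

For $0\le\delta<\rho\le1$, Botchway, Kibiti and Ruzhansky \cite[Theorems 3.1, 3.2, 3.6]{BKR} proved that orders add under composition, that adjoints stay in the class, and that an operator has a parametrix of the opposite order exactly when it is elliptic. Outside this range one may ask:
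\begin{itemize}
\item Which classes contain the products and the adjoints?
\item Which perturbations of an elliptic operator still have a parametrix?
\item What takes the place of ellipticity when $\delta=\rho$?
\end{itemize}

Later work on the lattice includes the equivalence of ellipticity and the Fredholm property in $S^0_{1,0}$ \cite{DK}, weighted classes \cite{KM}, and a semiclassical calculus \cite{BCR}. By \cite[Theorem 4.1]{BKR} one can also import results from the torus \cite{RT,Fi}, and through it from the Euclidean theory \cite[Chapter 18]{H2}. This gives the cases in which the calculus has no loss of order, including $\delta=\rho<1$. In that case Beals' commutator method \cite{Be} shows that inverses stay in the class.

For $\delta>\rho$ the literature is concerned mainly with boundedness. The critical order $-\frac n2(\delta-\rho)$ for $L^2$ goes back to H\"ormander, Calder\'on and Vaillancourt, and Hounie \cite{H1,CV,Ho}; see \cite{AH} for $L^p$ and \cite{CM} for the torus. These estimates suggest the size of the losses found below. The pathology at $\delta=1$ was discovered by Ching \cite{Ch}. For $\rho=\delta=0$ the Fredholm property is described by limit operators under translations \cite{RRS,RR}, and Lindner and Seidel \cite{LS} showed that no uniform bound on their inverses has to be assumed. A Euclidean phase-space version is in \cite{Ma}.

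We prove the following results.
\begin{itemize}
\item Theorems \ref{THM:comp} and \ref{THM:adj} answer the first question for all types, endpoints included. For $\delta<1$ the exact loss of order is $\frac n2(\delta-\rho)_+$ for products and $n(\delta-\rho)_+$ for adjoints. A different law holds when the left factor has $\delta\ge1$.
\item Theorem \ref{THM:par} answers the second question for $\rho\le\delta<1$. In particular, $\mathbb CI+\Op S^{-n(\delta-\rho)/2}_{\rho,\delta}$ is an inverse-closed algebra of operators on $\ell^2$. For $\delta>\rho$ it is not closed under adjoints.
\item Theorem \ref{THM:lim} answers the third question for $0<\rho<1$. The criterion involves operators on $\Rn$ rather than on $\Zn$, and it reduces to ellipticity for symbols with $\delta<\rho$.
\end{itemize}
To our knowledge, the classification in the first item, the case $\delta>\rho$ of the second, and the criterion in the third are new, also on the torus. The loss-free inclusions, the asymptotic expansion, the $\ell^2$ bound in Lemma \ref{LEM:psi}(a), and the case $\delta=\rho$ of Theorem \ref{THM:par} are known in substance. Their proofs are included because they come out of the same estimates.

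Section \ref{SEC:sym} contains the basic estimates and the test symbols. Products, adjoints and parametrices are treated in Section \ref{SEC:calc}, limit operators in Section \ref{SEC:lim}, and examples in Section \ref{SEC:ex}.

Throughout, $t_+=\max(t,0)$, $\Lambda$ is multiplication by $\jp k$, and $e_x(k)=e(k\cdot x)$. The space $\ell^2_s$ has the norm $\|\Lambda^sf\|_{\ell^2}$, so that $\Sc(\Zn)=\bigcap_s\ell^2_s$ and $\Sc'(\Zn)=\bigcup_s\ell^2_s$. For $y\in\Tn$, $|y|$ is the distance to $0$.

\section{Symbols, kernels, and local estimates}\label{SEC:sym}

If we expand $\sigma(k,x)=\sum_l\check\sigma(k,l)e(l\cdot x)$, then
\[
\Op(\sigma)f(k)=\sum_l\check\sigma(k,l)f(k+l).
\]
Given $\delta\ge0$, put
\[
R_k=\jp k^\delta,\qquad w_k(m)=1+|m-k|^2/R_k^2,\qquad m\in\Rn .
\]
We have $|\partial^\alpha w_k^s|+|\Delta^\alpha w_k^s|\le CR_k^{-|\alpha|}w_k^{s-|\alpha|/2}$, and $\sum_{m\in\Zn}w_k(m)^{-n}\le CR_k^n$. For $\sigma\in S^\mu_{0,\delta}$, integration by parts gives
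\begin{equation}\label{EQ:ker}
|\check\sigma(k,l)|\le C_L\jp k^\mu w_k(k+l)^{-L}\quad\text{for all }L.
\end{equation}
Hence, for every type, $\Op(\sigma)$ acts on $\Sc'(\Zn)$, and $\sigma(\cdot,x)=e_{-x}\Op(\sigma)e_x$. The product $\Op(\sigma)\Op(\tau)$ has the symbol
\begin{equation}\label{EQ:sharp}
\sigma\#\tau(k,x)=\sum_l\check\sigma(k,l)e(l\cdot x)\tau(k+l,x).
\end{equation}
From this formula we read off the Leibniz rules
\begin{equation}\label{EQ:leib}
\begin{aligned}
D_j(\sigma\#\tau)&=D_j\sigma\#\tau+\sigma\#D_j\tau,\\
\Delta_j(\sigma\#\tau)&=\Delta_j\sigma\#\tau+\sigma\#\Delta_j\tau+\Delta_j\sigma\#\Delta_j\tau .
\end{aligned}
\end{equation}
Thus $\Delta^\alpha D^\beta(\sigma\#\tau)$ is a linear combination of the terms $\Delta^{\alpha'}D^{\beta'}\sigma\#\Delta^{\alpha''}D^{\beta''}\tau$ with $\beta'+\beta''=\beta$ and $\alpha',\alpha''\le\alpha\le\alpha'+\alpha''$. The pointwise product obeys the same rules.

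When $\delta<1$ we fix an integer $d>n/(1-\delta)$.

\begin{lemma}\label{LEM:w}
Let $0\le\delta<1$, $s\in\R$ and $L\ge d$. Then
\begin{gather}
\jp m\le2\jp kw_k(m)^{1/2},\qquad \jp m^s\le C\jp k^sw_k(m)^{|s|/(2-2\delta)},\label{EQ:temp}\\
c\le\sum_{p\in\Zn}R_p^{-n}w_p(k)^{-L}\le C,\qquad k\in\Zn.\label{EQ:sum}
\end{gather}
\end{lemma}

\begin{proof}
The first inequality follows from $\jp m\le\jp k+|m-k|$ and $R_k\le\jp k$. If $|m-k|\le\jp k/2$, then $\jp m\approx\jp k$. Otherwise $\jp m,\jp k\le3|m-k|$ and $|m-k|^{1-\delta}\le2w_k(m)^{1/2}$. This proves \eqref{EQ:temp}. In \eqref{EQ:sum}, the terms with $|p-k|\le\jp k/2$ have $R_p\approx R_k$, and their sum is comparable to $1$. The other terms are at most $C|p-k|^{-2L(1-\delta)}$, which is summable.
\end{proof}

For $r\ge1$ let $\|b\|_{[r]}=\sum_{|\alpha|\le n}r^{|\alpha|}\|\Delta^\alpha b\|_{\ell^2}$ and $W_r(y)=(1+r|y|)^n$. Plancherel's formula and the Cauchy--Schwarz inequality give the Bernstein type estimates
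\begin{equation}\label{EQ:bern}
\|W_r\widehat b\|_{L^2}\le C\|b\|_{[r]},\qquad\|W_r^{-1}\|_{L^2}\le Cr^{-n/2},\qquad\|\widehat b\|_{L^1}\le Cr^{-n/2}\|b\|_{[r]}.
\end{equation}

Now let $\sigma\in S^{\mu_1}_{0,\delta}$ with any $\delta\ge0$, and let $L\in\mathbb N$. The numbers $\check\sigma(k,l)w_k(k+l)^L$ are the Fourier coefficients of $(1+R_k^{-2}|D|^2)^L\sigma(k,\cdot)$, and this function is bounded by $C_L\jp k^{\mu_1}$. So if $b=w_k^{-L}\tau(\cdot,x)\in\ell^2$, Parseval's formula applied to \eqref{EQ:sharp} yields
\begin{equation}\label{EQ:pars}
|\sigma\#\tau(k,x)|\le C_L\jp k^{\mu_1}\|\widehat b\|_{L^1}.
\end{equation}

For the parametrix it will be important that only local $\ell^2$ averages of $\tau$ enter these bounds. For $\delta<1$ let $X^\mu\subset\Sc'(\Zn)$ be the space with the norm
\[
\|u\|_{X^\mu}=\sup_{p\in\Zn}R_p^{-n/2}\|w_p^{-d}\Lambda^{-\mu}u\|_{\ell^2}.
\]
Note that $\|u\|_{X^\mu}\le C\|\Lambda^{-\mu}u\|_{\ell^\infty}$.

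\begin{proposition}\label{PROP:loc}
Let $0\le\delta<1$, $0\le\rho\le1$ and $\sigma\in S^{\mu_1}_{0,\delta}$. Suppose that $\Delta^\alpha\tau(\cdot,x)$ is bounded in $X^{\mu_2-\rho|\alpha|}$ uniformly in $x$, for $|\alpha|\le n$. Then
\[
|\sigma\#\tau(k,x)|\le C\jp k^{\mu_1+\mu_2+\frac n2(\delta-\rho)_+}.
\]
\end{proposition}

\begin{proof}
Put $r=\jp k^{\min(\rho,\delta)}\le R_k$. By \eqref{EQ:temp}, for large $L$ and $|\alpha|\le n$,
\[
\|w_k^{-L}\Delta^\alpha\tau(\cdot,x)\|_{\ell^2}\le C\jp k^{\mu_2}r^{-|\alpha|}R_k^{n/2}.
\]
Each difference falling on $w_k^{-L}$ gains $R_k^{-1}\le r^{-1}$. Hence $b=w_k^{-L}\tau(\cdot,x)$ satisfies $\|b\|_{[r]}\le C\jp k^{\mu_2}R_k^{n/2}$. It remains to apply \eqref{EQ:bern} and \eqref{EQ:pars}.
\end{proof}

We now prepare the lower bounds. Suppose that a product, an adjoint or an inclusion maps given symbol classes into another one. Then it maps bounded sets to bounded sets. Indeed, each value $\Delta^\alpha D^\beta(\cdot)(k,x)$ of the resulting symbol depends continuously on each argument, so the Banach--Steinhaus theorem applies to one argument at a time. It therefore suffices to test on bounded families.

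Fix $\phi\in C_c^\infty((-\frac12,\frac12)^n)$ with $0\le\phi\le1$ and $\phi=1$ near $0$. For an integer $\lambda\to\infty$ put
\[
p=\lambda v_1,\qquad\chi_\lambda(k)=\phi((k-p)/\lambda).
\]
The family
\begin{equation}\label{EQ:test}
\lambda^\nu\chi_\lambda(k)\,e\big(k_1/(2\lambda^{\rho'})\big)\,e\big(\lfloor\lambda^{\delta'}\rfloor x_1\big)
\end{equation}
is bounded in $S^\nu_{\rho',\delta'}$. Applying $\Delta_1^aD_1^b$ to it at $k=p$ gives a quantity of size $\lambda^{\nu-\rho'a+\delta'b}$. Consequently
\begin{equation}\label{EQ:incl}
S^\nu_{\rho',\delta'}\subset S^\mu_{\rho,\delta}\iff\mu\ge\nu,\quad\rho\le\rho',\quad\delta\ge\delta'.
\end{equation}

Let $N$ be a power of $2$ and $J_N=\{0,\dots,N-1\}^n$. Tensor products of Rudin--Shapiro polynomials \cite{Ru} provide signs $\omega_j=\pm1$ such that
\[
P_N(x)=\sum_{j\in J_N}\omega_je(j\cdot x)\quad\text{satisfies}\quad|P_N|\le(2N)^{n/2}.
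\]
For $r\in\mathbb N$ we set
\[
u_{N,r}(l)=\sum_{j\in J_N}\omega_j\phi(l/r-j).
\]
This function is supported in $|l|\le\sqrt nNr$. It satisfies $|\Delta^\alpha u_{N,r}|\le C_\alpha r^{-|\alpha|}$ and $u_{N,r}(rj)=\omega_j$.

\section{Symbolic calculus}\label{SEC:calc}

We begin with products. We write $D^{(\alpha)}=\prod_jD_j(D_j-1)\cdots(D_j-\alpha_j+1)$.

\begin{thm}[Composition]\label{THM:comp}
Let $(\rho_1,\delta_1)$, $(\rho_2,\delta_2)$ and $(\rho,\delta)$ be types, and consider the inclusion
\begin{equation}\label{EQ:prod}
\Op S^{\mu_1}_{\rho_1,\delta_1}\circ\Op S^{\mu_2}_{\rho_2,\delta_2}\subset\Op S^\mu_{\rho,\delta}.
\end{equation}
\begin{itemize}
\item[(i)] If $\delta_1<1$, then \eqref{EQ:prod} holds if and only if
\[
\rho\le\min(\rho_1,\rho_2),\quad\delta\ge\max(\delta_1,\delta_2),\quad\mu\ge\mu_1+\mu_2+\tfrac n2(\delta_1-\rho_2)_+.
\]
\item[(ii)] Let $\delta_1\ge1$ and $\theta=\mu_2+\frac n2(1-\rho_2)$. Then \eqref{EQ:prod} holds if and only if
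\[
\rho=0,\quad\delta\ge\delta_1\max(1,\delta_2),\quad\mu\ge\mu_1+\delta_1\theta_+,
\]
where the last inequality must be strict when $\theta=0$.
\item[(iii)] If $\delta_1<\rho_2$, $\sigma\in S^{\mu_1}_{\rho_1,\delta_1}$ and $\tau\in S^{\mu_2}_{\rho_2,\delta_2}$, then for every $M\in\mathbb N$
\[
\sigma\#\tau-\sum_{|\alpha|<M}\frac1{\alpha!}D^{(\alpha)}\sigma\,\Delta^\alpha\tau\in S^{\mu_1+\mu_2-M(\rho_2-\delta_1)}_{\min(\rho_1,\rho_2),\max(\delta_1,\delta_2)}.
\]
\end{itemize}
\end{thm}

The composition theorem of \cite{BKR} is the case $\delta_1=\delta_2<\rho_1=\rho_2$.

\begin{proof}[Proof of Theorem \ref{THM:comp}]
The weights $R_k$ and $w_k$ are formed with $\delta_1$.

\emph{Sufficiency in} (i). Apply Proposition \ref{PROP:loc} to each term $\Delta^{\alpha'}D^{\beta'}\sigma\#\Delta^{\alpha''}D^{\beta''}\tau$ produced by \eqref{EQ:leib}.

\emph{Necessity in} (i). By the sufficiency, composition with $\Lambda^{\mu_2}$ on the right maps $\Op S^{\mu_1}_{\rho_1,\delta_1}$ onto $\Op S^{\mu_1+\mu_2}_{\rho_1,\delta_1}$. Composition with $\Lambda^{\mu_1}$ on the left maps $\Op S^{\mu_2}_{\rho_2,\delta_2}$ onto $\Op S^{\mu_1+\mu_2}_{\rho_2,\delta_2}$. So \eqref{EQ:incl} gives the conditions on $\rho$ and $\delta$, as well as $\mu\ge\mu_1+\mu_2$. If $\delta_1>\rho_2$, take $r=\lceil\lambda^{\rho_2}\rceil$, $N\approx\lambda^{\delta_1-\rho_2}$, and
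\[
\sigma=\lambda^{\mu_1}\chi_\lambda(k)N^{-n/2}P_N(rx),\qquad\tau=\lambda^{\mu_2}u_{N,r}(k-p).
\]
The first family is bounded in $S^{\mu_1}_{1,\delta_1}$ by Bernstein's inequality for trigonometric polynomials. The second is bounded in $S^{\mu_2}_{\rho_2,0}$, because $Nr=o(\lambda)$. By \eqref{EQ:sharp}, $\sigma\#\tau(p,0)=\lambda^{\mu_1+\mu_2}N^{n/2}$, which gives the condition on $\mu$.

\emph{Sufficiency in} (ii). Put $t=(\mu-\mu_1)/\delta_1$. The condition on $\mu$ reads
\begin{equation}\label{EQ:t}
t\ge\max(\theta,0),\qquad(t,\theta)\ne(0,0).
\end{equation}
Since $R_k\ge\jp k$, we have $w_k(m)^{1/2}\approx1+\jp m/R_k$, and hence $|\Delta^\alpha w_k^{-L}(m)|\le C\jp m^{-|\alpha|}w_k(m)^{-L}$. Split $b=w_k^{-L}\tau(\cdot,x)$ by a smooth dyadic partition of unity into pieces $b_j$, $j\ge0$, supported where $\jp m\approx2^j$. With $r=2^{j\rho_2}$ we have
\[
\|b_j\|_{[r]}\le C2^{j\mu_2+jn/2}(1+2^j/R_k)^{-2L}.
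\]
For large $L$, \eqref{EQ:bern} and \eqref{EQ:t} give
\[
\|\widehat b\|_{L^1}\le C\sum_{j\ge0}2^{j\theta}(1+2^j/R_k)^{-2L}\le CR_k^t.
\]
By \eqref{EQ:pars}, $|\sigma\#\tau|\le C\jp k^\mu$. Condition \eqref{EQ:t} persists when $(t,\theta)$ is replaced by $(t+\max(1,\delta_2)|\beta''|,\theta+\delta_2|\beta''|)$. The same bound therefore gives
\[
|D^{\beta'}\sigma\#D^{\beta''}\tau|\le C\jp k^{\mu+\delta_1|\beta'|+\delta_1\max(1,\delta_2)|\beta''|}.
\]
Since $\rho=0$, differences need no separate estimate.

\emph{Necessity in} (ii). Let $R=\lceil\lambda^{\delta_1}\rceil\ge\lambda$. Let $a(x)=\sum_m\check a(m)e(m\cdot x)$ be uniformly bounded trigonometric polynomials of degree $O(R)$. Then $\sigma=\lambda^{\mu_1}\chi_\lambda(k)e(-p\cdot x)a(x)$ is bounded in $S^{\mu_1}_{1,\delta_1}$, and
\begin{equation}\label{EQ:far}
\sigma\#\tau(k,x)=\lambda^{\mu_1}\chi_\lambda(k)\sum_m\check a(m)e((m-p)\cdot x)\tau(k-p+m,x).
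\end{equation}
We make four choices of $a$ and $\tau$.

First take $a=1$ and $\tau=\mathbf 1_{\{0\}}(k)$. Then $|\Delta^\alpha(\sigma\#\tau)(p,x)|=\lambda^{\mu_1}$ for every $\alpha$. Hence $\rho=0$ and $\mu\ge\mu_1$.

Next take $a=e(3Rx_1)$ and $\tau=R^{\mu_2}\phi(k/R-3v_1)e(hx_1)$ with $h=\lfloor R^{\delta_2}\rfloor$. Then $\sigma\#\tau(p,x)=\lambda^{\mu_1}R^{\mu_2}e((3R-\lambda+h)x_1)$. Taking many derivatives shows that $\delta\ge\delta_1\max(1,\delta_2)$.

Thirdly, for any integer $R\ge1$ let $r=\lceil R^{\rho_2}\rceil$ and $N\le R^{1-\rho_2}<2N$, and put
\[
a_R(x)=N^{-n/2}e(4nRx_1)P_N(rx),\qquad \tau_R(m)=R^{\mu_2}u_{N,r}(m-4nRv_1).
\]
The functions $\tau_R$ are supported where $|m|\approx R$, and they are bounded in $S^{\mu_2}_{\rho_2,0}$. Moreover,
\begin{equation}\label{EQ:pair}
\int_\Tn a_R\widehat{\tau_R}\,dx=\sum_m\check a_R(m)\tau_R(m)=R^{\mu_2}N^{n/2}\approx R^\theta.
\end{equation}
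Evaluating \eqref{EQ:far} at $(p,0)$ gives $\mu\ge\mu_1+\delta_1\theta$.

Finally let $\theta=0$. Then $\|\widehat{\tau_R}\|_{L^1}\ge c$ by \eqref{EQ:pair}. The sums $\tau=\sum_{i=1}^K\pm\tau_{2^i}$ are bounded in $S^{\mu_2}_{\rho_2,0}$, uniformly in $K$ and in the signs. By the inequalities of Khinchin and Minkowski, the average of $\|\widehat\tau\|_{L^1}$ over the signs is at least
\[
c\int_\Tn\Big(\sum_i|\widehat{\tau_{2^i}}|^2\Big)^{1/2}dx\ge c\Big(\sum_i\|\widehat{\tau_{2^i}}\|_{L^1}^2\Big)^{1/2}\ge c'\sqrt K.
\]
So there are signs and a trigonometric polynomial $a$ with $|a|\le1$ and $|\int a\widehat\tau\,dx|\ge c'\sqrt K/2$. Taking $\lambda\ge\deg a$ we get $|\sigma\#\tau(p,0)|\ge c'\lambda^{\mu_1}\sqrt K/2$. Since $K$ is arbitrary, $\mu=\mu_1$ is impossible.

\emph{Proof of} (iii). The discrete Taylor formula \cite[Section 3]{RT} states that
\[
\Big|\tau(k+l,x)-\sum_{|\alpha|<K}\binom l\alpha\Delta^\alpha\tau(k,x)\Big|\le C\jp l^K\max_{|\alpha|=K,\ |l'|\le|l|}|\Delta^\alpha\tau(k+l',x)|.
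\]
Insert it in \eqref{EQ:sharp}. The main terms are $\frac1{\alpha!}D^{(\alpha)}\sigma\,\Delta^\alpha\tau$. By \eqref{EQ:ker} and \eqref{EQ:temp}, the error is $O(\jp k^{\mu_1+\mu_2+n-K(\rho_2-\delta_1)})$. For large $K$, both this error and the terms with $M\le|\alpha|<K$ are $O(\jp k^{\mu_1+\mu_2-M(\rho_2-\delta_1)})$. The remainder in (iii), as a bilinear expression in $\sigma$ and $\tau$, obeys the rules \eqref{EQ:leib}. So the bounds for its differences and derivatives follow from the bound just proved.
\end{proof}

For adjoints the loss is twice as large. By the adjoint we mean the operator with the conjugate transposed matrix.

\begin{thm}[Adjoints and transposes]\label{THM:adj}
Let $(\rho,\delta)$ and $(\rho',\delta')$ be types. The adjoints of all operators in $\Op S^\mu_{\rho,\delta}$ belong to $\Op S^{\mu'}_{\rho',\delta'}$ if and only if
\[
\delta<1,\qquad\rho'\le\rho,\qquad\delta'\ge\delta,\qquad\mu'\ge\mu+n(\delta-\rho)_+.
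\]
The same is true for transposes.
\end{thm}

\begin{proof}
The transpose of $\Op(\sigma)$ is the adjoint of the operator with symbol $\overline{\sigma(k,-x)}$, so we only treat adjoints. Let $\delta<1$. By \eqref{EQ:ker} the rows of the adjoint matrix decrease rapidly, and its symbol is
\[
\sigma^*(k,x)=\sum_m\int_\Tn e((k-m)\cdot y)\overline{\sigma(m,x+y)}\,dy.
\]
The map $\sigma\mapsto\sigma^*$ commutes with $\Delta_j$ and $\partial_{x_j}$, so it suffices to bound $|\sigma^*|$. Integrating by parts in $y$, we may replace $\overline{\sigma(m,x+y)}$ by
\[
b_y(m)=w_k(m)^{-L}(1+R_k^{-2}|D_y|^2)^L\overline{\sigma(m,x+y)}.
\]
Put $r=\jp k^{\min(\rho,\delta)}$. By \eqref{EQ:temp}, for $|\alpha|\le n+1$,
\[
|\Delta^\alpha b_y|\le C_L\jp k^\mu r^{-|\alpha|}w_k^{C_0-(1-\delta)L},
\]
with $C_0$ independent of $L$. For large $L$ we obtain $\|\Delta^\alpha b_y\|_{\ell^1}\le C\jp k^\mu r^{-|\alpha|}R_k^n$. Therefore
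\[
|\sigma^*(k,x)|\le\int_\Tn|\widehat{b_y}(y)|\,dy\le C\jp k^\mu R_k^n\int_\Tn(1+r|y|)^{-n-1}dy\le C\jp k^\mu(R_k/r)^n.
\]
This proves the sufficiency.

For the necessity, first let $\delta\ge1$. As in Ching's example \cite{Ch}, take $\sigma=\sum_{\lambda=4^i}\lambda^\mu\chi_\lambda(k)e(-\lambda x_1)\in S^\mu_{1,1}$. Its matrix has the entry $\lambda^\mu$ at $(\lambda v_1,0)$. So one row of the adjoint matrix fails to decrease rapidly, and \eqref{EQ:ker} rules out every symbol class.

Now let $\delta<1$. The adjoint of $\Op(b(k)e(hx_1))$ has the symbol $\overline{b(k-hv_1)}e(-hx_1)$. Applied to the family \eqref{EQ:test} with parameters $\mu,\rho,\delta$, this gives $\rho'\le\rho$, $\delta'\ge\delta$ and $\mu'\ge\mu$. If $\delta>\rho$, take $r=\lceil\lambda^\rho\rceil$, $N\approx\lambda^{\delta-\rho}$ and
\[
\sigma(k,x)=\lambda^\mu\sum_{j\in J_N}\phi((k-p)/r-j)\,e(-rj\cdot x).
\]
This family is bounded in $S^\mu_{\rho,\delta}$. The column $p$ of its matrix has the entry $\lambda^\mu$ in the rows $p+rj$, $j\in J_N$, and zeros elsewhere. Hence $\sigma^*(p,0)=\lambda^\mu N^n$, which gives the condition on $\mu'$.
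\end{proof}

We turn to parametrices. For the rest of this section let
\[
0\le\rho\le\delta<1,\qquad\kappa=\tfrac n2(\delta-\rho).
\]
An operator $T$ on $\Sc'(\Zn)$ \emph{has order} $\nu$ if it is bounded from $\ell^2_s$ to $\ell^2_{s-\nu}$ for all $s$. The smoothing operators are those having every order. With $U_jf(k)=f(k+v_j)$, put
\[
D_jT=Tk_j-k_jT,\qquad\Delta_jT=U_jTU_j^{-1}-T.
\]
These operations act as $D_j$ and $\Delta_j$ on the symbol $e_{-x}Te_x$, and they obey the rules \eqref{EQ:leib}. Following Beals \cite{Be}, let $\Psi^\nu$ consist of those $T$ for which $\Delta^\alpha D^\beta T$ has order $\nu-\rho|\alpha|+\delta|\beta|$ for all $\alpha,\beta$. Then $\Lambda^s\in\Psi^s$ and $\Psi^\nu\Psi^{\nu'}\subset\Psi^{\nu+\nu'}$.

When $\kappa>0$, the classes $\Psi^\nu$ no longer characterise the symbol classes. Part (c) of the next lemma replaces that characterisation. It says that a factor from $\Psi^0$ placed in the middle of a product causes no additional loss.

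\begin{lemma}\label{LEM:psi}
\begin{itemize}
\item[(a)] $\Op S^{\nu-\kappa}_{\rho,\delta}\subset\Psi^\nu$.
\item[(b)] Every $T\in\Psi^\nu$ is bounded from $X^\mu$ to $X^{\mu+\nu}$.
\item[(c)] $\Op S^{\mu_1}_{\rho,\delta}\circ\Psi^\nu\circ\Op S^{\mu_2}_{\rho,\delta}\subset\Op S^{\mu_1+\nu+\mu_2+\kappa}_{\rho,\delta}$.
\end{itemize}
\end{lemma}

\begin{proof}
The matrix of $D^\beta T$ is $(m-k)^\beta T(k,m)$. So Taylor's formula for the polynomial $w_p^d$ gives
\begin{equation}\label{EQ:tay}
Tw_p^d=\sum_{|\beta|\le2d}\frac1{\beta!}(\partial^\beta w_p^d)\,D^\beta T.
\end{equation}

(a) By Theorem \ref{THM:comp}(i), composition with powers of $\Lambda$ on either side only shifts the order of a symbol. It is therefore enough to show that $T=\Op(\sigma)$ is bounded on $\ell^2$ when $\sigma\in S^{-\kappa}_{\rho,\delta}$. Let $p\in\Zn$ and $r=\jp p^\rho$. By \eqref{EQ:tay}, the operator $w_p^{-L}Tw_p^d$ has the symbol
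\[
s=w_p^{-L}\sum_{|\beta|\le2d}\frac1{\beta!}(\partial^\beta w_p^d)D^\beta\sigma .
\]
For large $L$, \eqref{EQ:temp} gives $\|s(\cdot,x)\|_{[r]}\le C\jp p^{-\kappa}R_p^{n/2}=Cr^{n/2}$. If $\widehat s$ denotes the Fourier transform in the first variable, then
\[
\widehat{\Op(s)f}(y)=\int_\Tn\widehat s(y-x,x)\widehat f(x)\,dx.
\]
Apply the Cauchy--Schwarz inequality with the weight $W_r(y-x)$, integrate in $y$, and use \eqref{EQ:bern}. This gives
\[
\|\Op(s)\|\le Cr^{-n/2}\sup_x\|s(\cdot,x)\|_{[r]}\le C.
\]
Thus $\|w_p^{-L}Tf\|_{\ell^2}^2\le C\|w_p^{-d}f\|_{\ell^2}^2$. Multiplying by $R_p^{-n}$, summing over $p$ and using \eqref{EQ:sum}, we get $\|Tf\|_{\ell^2}\le C\|f\|_{\ell^2}$.

(b) Replacing $T$ by $\Lambda^{-\mu-\nu}T\Lambda^\mu$, we may assume $\mu=\nu=0$. The operators $\Lambda^{-\delta|\beta|}D^\beta T$ are bounded on $\ell^2$. By the first inequality in \eqref{EQ:temp},
\[
w_p(k)^{-d}|\partial^\beta w_p^d(k)|\jp k^{\delta|\beta|}\le Cw_p(k)^{-(1-\delta)|\beta|/2}\le C.
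\]
So by \eqref{EQ:tay} the operators $w_p^{-d}Tw_p^d$ are bounded on $\ell^2$ uniformly in $p$, which proves (b).

(c) Let $\sigma_i\in S^{\mu_i}_{\rho,\delta}$ and $T\in\Psi^\nu$. The symbol of $T\Op(\sigma_2)$ is $\tau(\cdot,x)=e_{-x}T(e_x\sigma_2(\cdot,x))$. By the Leibniz rules, $\Delta^\alpha D^\beta\tau(\cdot,x)$ is a linear combination of the terms
\[
e_{-x}(\Delta^{\alpha'}D^{\beta'}T)\big(e_x\Delta^{\alpha''}D^{\beta''}\sigma_2(\cdot,x)\big),\qquad\alpha'+\alpha''\ge\alpha,\quad\beta'+\beta''=\beta.
\]
By (b) it is bounded in $X^{\nu+\mu_2-\rho|\alpha|+\delta|\beta|}$ uniformly in $x$. Now apply Proposition \ref{PROP:loc} and \eqref{EQ:leib} to $\sigma_1\#\tau$.
\end{proof}

\begin{thm}[Parametrix]\label{THM:par}
Let $0\le\rho\le\delta<1$ and $\varepsilon\ge\kappa=\frac n2(\delta-\rho)$. Let $A_0\in\Op S^\mu_{1,0}$ be elliptic, with a parametrix $B_0\in\Op S^{-\mu}_{1,0}$, and let $A\in A_0+\Op S^{\mu-\varepsilon}_{\rho,\delta}$. Then $A$ has a parametrix in $B_0+\Op S^{-\mu-\varepsilon}_{\rho,\delta}$ if and only if $A:\ell^2_\mu\to\ell^2$ is Fredholm. This is always the case if $\varepsilon>\kappa$. If $A:\ell^2_\mu\to\ell^2$ is invertible, its inverse belongs to the same class.
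\end{thm}

The threshold is sharp: Example (1) in Section \ref{SEC:ex} gives an elliptic operator in $I+\Op S^{-\kappa}_{\rho,\delta}$ with no parametrix in any class. For $\delta=\rho$ the theorem applies to every $A\in\Op S^\mu_{\rho,\rho}$, with $A_0=\Lambda^\mu$. Together with Theorem \ref{THM:comp}(i), it shows that $\mathbb CI+\Op S^{-\kappa}_{\rho,\delta}$ is an inverse-closed algebra. Here one notes that for $\kappa>0$ an element of $\Op S^{-\kappa}_{\rho,\delta}$ is never invertible, since its rows tend to $0$ in $\ell^2$.

\begin{proof}[Proof of Theorem \ref{THM:par}]
By Lemma \ref{LEM:psi}(a), applied also with $\rho=\delta=0$, the operators $A_0$ and $A$ have order $\mu$, and the operators in $B_0+\Op S^{-\mu-\varepsilon}_{\rho,\delta}$ have order $-\mu$. So a parametrix in this class makes $A$ Fredholm. If $\varepsilon>\kappa$, then $A-A_0:\ell^2_\mu\to\ell^2$ is compact, and $A$ is Fredholm.

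Conversely, let $A$ be Fredholm. By Theorem \ref{THM:comp}(i), $P=B_0(A-A_0)\in\Op S^{-\varepsilon}_{\rho,\delta}$. Since $A\equiv A_0(I+P)$, the operator $F=I+P\in\Psi^0$ is Fredholm on $\ell^2_\mu$. By Theorem \ref{THM:comp}(iii) with $M=1$,
\[
\Lambda^sP\Lambda^{-s}-P\in\Op S^{-\varepsilon-(1-\delta)}_{\rho,\delta},
\]
so this difference is compact on $\ell^2$. Hence $F$ is Fredholm on every $\ell^2_s$, with index independent of $s$. As $s$ increases, the kernel of $F$ in $\ell^2_s$ can only shrink, and the kernel of $F^*$ in $\ell^2_{-s}$ can only grow. Since the index is constant, both kernels are independent of $s$ and lie in $\Sc(\Zn)$.

The orthogonal projections $\Pi_1$ and $\Pi_2$ onto these two kernels are therefore smoothing. In each $\ell^2_s$, the operator $F$ is an isomorphism from $\ker\Pi_1$ onto $\ker\Pi_2$. We obtain an operator $G$ of order $0$ with $GF=I-\Pi_1$ and $FG=I-\Pi_2$. These identities imply
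\[
D_jG\equiv-G(D_jF)G,\qquad\Delta_jG\equiv-G(\Delta_jF)\,U_jGU_j^{-1}.
\]
Induction on $|\alpha|+|\beta|$ and the Leibniz rules show that $G\in\Psi^0$.

From $G\equiv I-PG$ and $G\equiv I-GP$ we get
\[
G\equiv I-P+PGP.
\]
By Lemma \ref{LEM:psi}(c), $PGP\in\Op S^{-2\varepsilon+\kappa}_{\rho,\delta}\subset\Op S^{-\varepsilon}_{\rho,\delta}$. Thus $G\in I+\Op S^{-\varepsilon}_{\rho,\delta}$. By Theorem \ref{THM:comp}(i), $B=GB_0$ is a parametrix of $A$ in the required class.

Finally, suppose that $A$ is invertible, and write $BA=I+S_1$ and $AB=I+S_2$ with $S_1,S_2$ smoothing. Then $A^{-1}=B-BS_2+S_1A^{-1}S_2\equiv B$.
\end{proof}

\section{Relation between lattice and Euclidean quantizations}\label{SEC:lim}

In this section $0<\rho=\delta<1$, so that $R_p=\jp p^\rho$. Seen at the scale $R_p$ near a distant point $p$, the lattice looks like $\Rn$. We use this to decide when a parametrix exists. Passing to model operators along sequences is the idea of the limit operator method \cite{RRS}, and a similar rescaling appears in the theory of maximal hypoellipticity \cite{HN}.

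For a symbol $a$ on $\R^{2n}$ we write
\[
a(y,D)g(y)=\int_\Rn e(y\cdot\eta)a(y,\eta)\widehat g(\eta)\,d\eta.
\]
Let $C_b^\infty$ be the space of functions on $\R^{2n}$ whose derivatives of all orders are bounded. We use two classical facts about $a\in C_b^\infty$. First, $a(y,D)$ is bounded on $L^2(\Rn)$, and it and its adjoint act on $\Sc(\Rn)$ and $\Sc'(\Rn)$, see \cite{CV} and \cite[Chapter 18]{H2}. Second, if $a(y,D)$ is invertible on $L^2(\Rn)$, then its inverse has a symbol in $C_b^\infty$, see \cite{Be}.

\begin{defn}[Limit operators]
Let $\sigma\in S^\mu_{\rho,\rho}$. Suppose that $p_j\in\Zn$, $|p_j|\to\infty$, $x_j\in\Tn$, and that
\[
a(y,\eta)=\lim_{j\to\infty}\jp{p_j}^{-\mu}\sigma\big(p_j+\lfloor R_{p_j}y\rfloor,\ x_j+\eta/R_{p_j}\big)
\]
exists for all $y,\eta\in\Rn$, the integer part being taken in each coordinate. We then call $a$ a \emph{limit symbol}, and $a(y,D)$ a \emph{limit operator}, of $\Op(\sigma)$.
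\end{defn}

We shall see that all limit symbols belong to $C_b^\infty$.

\begin{thm}[Criterion for a parametrix]\label{THM:lim}
Let $0<\rho<1$ and $A\in\Op S^\mu_{\rho,\rho}$. The following are equivalent.
\begin{itemize}
\item[(a)] $A$ has a parametrix in $\Op S^{-\mu}_{\rho,\rho}$.
\item[(b)] $A:\ell^2_\mu\to\ell^2$ is Fredholm.
\item[(c)] Every limit operator of $A$ is invertible on $L^2(\Rn)$.
\item[(d)] Every limit operator of $A$ and its adjoint are injective on $\Sc'(\Rn)$.
\end{itemize}
In particular, for $\mu=0$ the set of $\zeta\in\mathbb C$ for which $A-\zeta I$ is not Fredholm is the union of the spectra of the limit operators.
\end{thm}

No uniformity is assumed in (c), and no closure of the union is needed. If $\sigma\in S^\mu_{\rho',\delta'}$ with $\delta'<\rho'$, we may choose $\delta'<\rho<\rho'$. The limit symbols are then constants, and (c) says that $\sigma$ is elliptic. This recovers the criterion of \cite{BKR} and \cite{DK}.

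\begin{proof}[Proof of Theorem \ref{THM:lim}]
Statements (a) and (b) are equivalent by Theorem \ref{THM:par}. By Theorem \ref{THM:comp}(iii), $A\Lambda^{-\mu}$ has the same limit symbols as $A$. So we may assume that $A=\Op(\sigma)$ with $\sigma\in S^0_{\rho,\rho}$.

\emph{Rescaling.} By \cite[Section 5]{RT}, $\sigma$ extends to a smooth function on $\Rn\times\Tn$, again denoted by $\sigma$, such that $|\partial_k^\alpha\partial_x^\beta\sigma|\le C_{\alpha\beta}\jp k^{\rho(|\beta|-|\alpha|)}$. For $z=(p,x)\in\Zn\times\Tn$ and $R=R_p$, put
\[
a_z(y,\eta)=\sigma(p+Ry,x+\eta/R),\qquad E_zg(k)=R^{-n/2}e(k\cdot x)\,g((k-p)/R).
\]
Expanding $\sigma$ in its Fourier series, we find
\begin{align*}
a_z(y,D)g(y)&=\sum_l\check\sigma(p+Ry,l)e(l\cdot x)g(y+l/R),\\
a_z(y,D)^*g(y)&=\sum_l\overline{\check\sigma(p+Ry-l,l)}e(-l\cdot x)g(y-l/R).
\end{align*}
Setting $y=(k-p)/R$ gives the exact identities
\begin{equation}\label{EQ:int}
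AE_zg=E_za_z(y,D)g,\qquad A^*E_zg=E_za_z(y,D)^*g,\qquad g\in\Sc(\Rn).
\end{equation}
Since $w_p(p+Ry)=\jp y^2$, the estimates \eqref{EQ:temp} give
\begin{equation}\label{EQ:az}
|\partial_y^\alpha\partial_\eta^\beta a_z(y,\eta)|\le C_{\alpha\beta}\jp y^{\rho|\alpha|/(1-\rho)+\rho|\beta|},
\end{equation}
uniformly in $z$. The factor involving $\jp y$ can be dropped when $|Ry|\le\jp p/2$. By the Arzel\`a--Ascoli theorem, every sequence $z_j=(p_j,x_j)$ with $|p_j|\to\infty$ has a subsequence along which $a_{z_j}$ converges in $C^\infty(\R^{2n})$ to some $a\in C_b^\infty$. Since $R_{p_j}\to\infty$, these limits are exactly the limit symbols.

Along such a subsequence we have, for $g\in\Sc(\Rn)$,
\begin{equation}\label{EQ:conv}
a_{z_j}(y,D)g\to a(y,D)g,\qquad a_{z_j}(y,D)^*g\to a(y,D)^*g\qquad\text{in }\Sc(\Rn).
\end{equation}
Indeed, the first sequence is bounded in $\Sc(\Rn)$, because by \eqref{EQ:az} each integration by parts in $\eta$ gains $\jp y^{\rho-1}$. The second has the Fourier transforms $\int e(-y\cdot\eta)\overline{a_{z_j}(y,\eta)}g(y)\,dy$, which are bounded in $\Sc(\Rn)$ by integration by parts in $y$. In both cases the integrals converge pointwise, and a bounded sequence in $\Sc(\Rn)$ that converges pointwise converges in $\Sc(\Rn)$.

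\emph{Proof that} (b) \emph{implies} (c). There is a compact operator $K$ such that $\|u\|\le C\|Au\|+\|Ku\|$ on $\ell^2$. If $g_j\to g$ in $\Sc(\Rn)$, then $\|E_{z_j}g_j\|_{\ell^2}\to\|g\|_{L^2}$ by the convergence of Riemann sums. Also $E_{z_j}g\to0$ weakly. Taking $u=E_{z_j}g$ and using \eqref{EQ:int} and \eqref{EQ:conv}, we obtain $\|g\|_{L^2}\le C\|a(y,D)g\|_{L^2}$. The same argument applies to the adjoint, so $a(y,D)$ is invertible.

\emph{Proof that} (c) \emph{implies} (d). The inverse of $a(y,D)$ has a symbol in $C_b^\infty$. So it and its adjoint act on $\Sc'(\Rn)$, where they invert $a(y,D)$ and $a(y,D)^*$.

\emph{Proof that} (d) \emph{implies} (b). We construct a tempered null solution, in the spirit of Shnol's theorem for Schr\"odinger operators. Suppose that $A$ is not Fredholm. Then, for $T=A$ or $T=A^*$, there are unit vectors $u_j\to0$ weakly in $\ell^2$ with $Tu_j\to0$.

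Let $dz$ be the product of counting measure and Haar measure on $\Zn\times\Tn$. Plancherel's formula in $x$ gives
\[
\int|(u,E_zg)|^2dz=\sum_k|u(k)|^2\sum_pR_p^{-n}|g((k-p)/R_p)|^2.
\]
By \eqref{EQ:sum}, this is at most $C\|\jp y^dg\|_{L^\infty}^2\|u\|^2$. Let $h_\nu$, $\nu\in\mathbb N_0^n$, be the Hermite functions. For the Gaussian $g=h_0$ the integral is at least $c_0\|u\|^2$, as one sees from the terms with $|p-k|\le R_k/2$. The norms $\|\jp y^dh_\nu\|_{L^\infty}$ grow polynomially in $\nu$. So for a fixed large $M$ the quantity
\[
Q_z(u)=\sum_\nu\jp\nu^{-M}|(u,E_zh_\nu)|^2
\]
satisfies $\int Q_z(u)\,dz\le C_1\|u\|^2$. Expanding $g$ in Hermite functions, we also have
\begin{equation}\label{EQ:Q}
|(u,E_zg)|\le Q_z(u)^{1/2}|g|_M,\qquad|g|_M^2=\sum_\nu\jp\nu^M|(g,h_\nu)|^2,
\end{equation}
and $|\cdot|_M$ is a continuous seminorm on $\Sc(\Rn)$.

Passing to a subsequence, we may assume that $\|Tu_j\|^2\le1/j$. By weak convergence we may also assume that $\int_{|p|\le j}|(u_j,E_zh_0)|^2dz\le c_0/2$. With $C_2=5C_1/c_0$ we then have
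\[
\int_{|p|>j}\big(Q_z(u_j)+jQ_z(Tu_j)\big)dz\le2C_1<C_2\int_{|p|>j}|(u_j,E_zh_0)|^2dz.
\]
Hence there is $z_j=(p_j,x_j)$ with $|p_j|>j$ such that $\gamma_j=(u_j,E_{z_j}h_0)$ satisfies
\begin{equation}\label{EQ:pig}
Q_{z_j}(u_j)+jQ_{z_j}(Tu_j)<C_2|\gamma_j|^2.
\end{equation}
In particular $\gamma_j\ne0$. Define $\psi_j\in\Sc'(\Rn)$ by $(\psi_j,g)=\gamma_j^{-1}(u_j,E_{z_j}g)$. By \eqref{EQ:Q} and \eqref{EQ:pig},
\[
|(\psi_j,g)|\le C_2^{1/2}|g|_M,\qquad(\psi_j,h_0)=1.
\]
Along a subsequence, $\psi_j$ converges weakly to some $\psi\in\Sc'(\Rn)$ with $(\psi,h_0)=1$, and $a_{z_j}$ converges to a limit symbol $a$. If $T=A$, then \eqref{EQ:conv} and \eqref{EQ:int} give, for every $g\in\Sc(\Rn)$,
\[
(\psi,a(y,D)^*g)=\lim_j(\psi_j,a_{z_j}(y,D)^*g)=\lim_j\gamma_j^{-1}(Au_j,E_{z_j}g).
\]
The last limit is $0$ by \eqref{EQ:Q} and \eqref{EQ:pig}. Thus $a(y,D)\psi=0$ with $\psi\ne0$. If $T=A^*$, the same computation gives $a(y,D)^*\psi=0$. In either case (d) fails.
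\end{proof}

\section{Examples}\label{SEC:ex}

The two examples below show that for $\delta\ge\rho$ the equivalence between ellipticity and the existence of a parametrix breaks down in both directions.

\begin{enumerate}
\item \emph{An elliptic operator without a parametrix.} Let $0\le\rho\le\delta<1$, $p=\lambda v_1$ and $r=\lceil\lambda^\rho\rceil$. Take $N\approx\lambda^{\delta-\rho}$ if $\delta>\rho$, and let $N$ be a large fixed power of $2$ if $\delta=\rho$. Let $\Pi_\lambda$ be the orthogonal projection onto $u(k)=u_{N,r}(k-p)$. With $\phi_r(l)=\phi(l/r)$, its symbol is
\[
\pi_\lambda(k,x)=\|u\|_{\ell^2}^{-2}\,u(k)\,e((p-k)\cdot x)\,P_N(rx)\,\overline{\widehat{\phi_r}(x)}.
\]
Here $\|u\|_{\ell^2}^2\approx(Nr)^n$, and summation by parts gives
\[
|D^\beta\widehat{\phi_r}(x)|\le C_{\beta M}r^{n+|\beta|}(1+r|x|)^{-M}\quad\text{for all }M.
\]
A difference falling on $e(-k\cdot x)$ produces a factor $e(-x_j)-1=O(|x|)$, which this decay turns into $O(r^{-1})$. Also $|k-p|\le CNr$ on the support. Hence
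\[
|\Delta^\alpha D^\beta\pi_\lambda|\le C_{\alpha\beta}N^{-n/2}r^{-|\alpha|}(Nr)^{|\beta|},
\]
with constants independent of $N$ and $r$.

Sum over $\lambda=4^i$ with $i$ large. The supports in $k$ are disjoint, so we get a symbol $\pi\in S^{-\kappa}_{\rho,\delta}$ with $|\pi|\le\frac12$. The operator $A=I-\Op(\pi)$ is elliptic, and it annihilates an infinite orthonormal sequence of finitely supported functions. If $BA=I+S$ with $S$ smoothing, the compact operator $S$ would equal $-I$ on this sequence, which is impossible. So $A$ has no parametrix in any class.

\item \emph{A non-elliptic operator with a parametrix.} Let $H$ be the operator on the left-hand side of \eqref{EQ:ex}, with $E\in\R$. Put
\[
q(k,x)=(1+4\jp k^{2\rho}\sin^2\pi x)^{-1},\qquad b(k)=V(\jp k^{1-\rho})-E-1.
\]
Then $q\in S^0_{1,\rho}$, $q\sin2\pi x\in S^{-\rho}_{1,\rho}$, $b\in S^0_{\rho,0}$, and $H=\Op(1/q+b)$. By \eqref{EQ:sharp}, the symbol of $A=H\Op(q)$ is
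\[
1+bq-\jp k^{2\rho}\big(e(-x)\Delta^2q(k-1,x)+2i\sin(2\pi x)\Delta q(k,x)\big).
\]
It equals $1+bq\in S^0_{\rho,\rho}$ modulo $S^{\rho-1}_{1,\rho}$. If $R_{p_j}|x_j|\to\infty$, the limit symbol is $1$. The remaining limit symbols are
\[
\frac{4\pi^2(\eta+\eta_0)^2+V(t\pm(1-\rho)y)-E}{1+4\pi^2(\eta+\eta_0)^2},\qquad t,\eta_0\in\R.
\]
If $E\ge\min V$, they vanish somewhere, so $A$ is not elliptic. Up to translations, modulations and reflections, the corresponding limit operators are
\[
(\mathcal H-E)(1-\partial_y^2)^{-1},\qquad\mathcal H=-\partial_y^2+V((1-\rho)y).
\]
By Theorem \ref{THM:lim}, $A$ has a parametrix in $\Op S^0_{\rho,\rho}$ if and only if $E\notin\operatorname{spec}\mathcal H$. This includes the non-empty interval $[\min V,\min\operatorname{spec}\mathcal H)$ and every spectral gap of $\mathcal H$.

For such $E$ the operator $A$ is Fredholm on every $\ell^2_s$. Hence, for all $g$ in a closed subspace of $\ell^2_s$ of finite codimension, there is $h\in\ell^2_s$ with $Ah=g$. Then $f=\Op(q)h\in\ell^2_s$ solves \eqref{EQ:ex}.
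\end{enumerate}

\end{document}
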